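\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}_q(\mathcal{M}_{m,n}(\K))}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\title{Gr\"obner bases in quantum nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Casteels proved that, when $q$ is not a root of unity, the quantum minors lying in a torus-invariant prime ideal of quantum matrices form a Gr\"obner basis. We extend this to every quantum nilpotent algebra (CGL extension), and from prime to semiprime ideals. Each such algebra has a canonical finite family of elements with squarefree leading monomials, generalizing the quantum minors, such that every torus-invariant semiprime ideal has as a Gr\"obner basis the members of the family it contains. Sums of torus-invariant primes are semiprime, and the factor by a torus-invariant prime is a Cohen--Macaulay maximal order.

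For quantum matrices we then remove all hypotheses on the field and on $q$. The quantum minors attached to a Cauchon diagram form a Gr\"obner basis of a completely prime ideal for every nonzero $q$, roots of unity included.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to extend the Gr\"obner basis theorem of Casteels~\cite{Cas} in two directions: from quantum matrices to all quantum nilpotent algebras, and, for quantum matrices themselves, to all values of the parameter $q$.

Quantum nilpotent algebras are iterated Ore extensions carrying a suitable action of a torus $\HH$. They include generic quantum matrices, the quantum Schubert cell algebras of all symmetrizable Kac--Moody algebras, and quantized Weyl algebras. Goodearl and Letzter~\cite{GLet} showed that such an algebra has finitely many $\HH$-invariant prime ideals, called \emph{$\HH$-primes}, and that these index a stratification of the prime spectrum. Cauchon's deleting derivations algorithm~\cite{Cau1} parametrizes the $\HH$-primes. It works in localizations, however, and does not supply generators.

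Goodearl and Lenagan conjectured that the $\HH$-primes of quantum matrices are generated by quantum minors. Launois~\cite{La} proved this for complex transcendental $q$. Casteels~\cite[Theorem 4.4.1]{Cas} proved it for every non-root of unity by showing that the minors in an $\HH$-prime form a Gr\"obner basis. Building on this, Launois, Lenagan and Nolan~\cite{LLN} found generators for the $\HH$-primes of partition subalgebras and, for transcendental $q$, of quantum grassmannians. Yakimov~\cite{Ya} obtained generators in quantum Schubert cell algebras from Demazure modules. Each of these results uses combinatorics or representation theory special to the algebra in question.

The factor algebras have also been studied family by family. Quantum determinantal rings, and quantum Schubert and Richardson varieties in the grassmannian, are known to be Cohen--Macaulay maximal orders~\cite{LR,RZ}. When $q$ is a root of unity, quantum determinantal ideals are still completely prime~\cite{GLen}, and Launois, Lopes and Rogers~\cite{LLR} have attached ideals to Cauchon diagrams by deleting derivations. We know of no earlier Gr\"obner basis theorem for the $\HH$-primes of a general quantum nilpotent algebra, or for the ideals of all Cauchon diagrams at a root of unity.

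There is a commutative model for what one should expect. Knutson~\cite{Kn1,Kn2} showed that Kazhdan--Lusztig varieties degenerate to subword complexes, and used Frobenius splitting to control the initial ideals of their unions and intersections. Woo and Yong~\cite{WY} gave Gr\"obner bases of minors in type $A$, and Peng and Yu~\cite{PY} constructed Frobenius splittings from Poisson analogues of our algebras. We borrow from~\cite{KMY,Kn1} the plan of degenerating one variable at a time, known as geometric vertex decomposition. We have no Frobenius splitting to work with, and its place is taken by the ring-theoretic arguments of Section~\ref{coeffsec}.

The main result is Theorem~\ref{main}. For a quantum nilpotent algebra on $N$ generators it provides canonical elements $m_F$, indexed by the subsets $F$ of $\{1,\dots,N\}$, with leading monomials $\prod_{i\in F}x_i$. Every $\HH$-invariant semiprime ideal has as a Gr\"obner basis the $m_F$ that it contains. Passing to initial ideals commutes with sums and intersections of these ideals. The initial complex of an $\HH$-prime is vertex decomposable, and its factor algebra is a Cohen--Macaulay maximal order. The key to the proof is to establish the Gr\"obner property and the maximal order property in one induction, since each is needed for the other.

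In Section~\ref{matsec} we combine this with Casteels' path model to prove Theorem~\ref{matthm}, which treats quantum matrices over any field and for any nonzero $q$. His Gr\"obner basis theorem is not used, and is recovered as a special case. Section~\ref{concl} shows that quantum minors are among the $m_F$, and identifies the initial complexes for quantum Schubert cells with subword complexes. The notation is indexed in an appendix.

\section{Quantum Nilpotent Algebras}

The following conventions are in force throughout.
\begin{itemize}
\item $\K$ is a field, $[N]=\{1,\dots,N\}$, and ideals are two-sided.
\item A noetherian domain $C$ is a \emph{maximal order} if, for every nonzero ideal $J$, each $f\in\Fract C$ with $fJ\subseteq J$ or $Jf\subseteq J$ lies in $C$ (see~\cite[5.1.4]{MR}). For commutative $C$ this means that $C$ is normal.
\item $\GK$ is Gelfand--Kirillov dimension. If $C$ is a domain of finite dimension and $J$ is a nonzero proper ideal, then $\GK C/J\le \GK C-1$ \cite[Proposition 3.15]{KL}.
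\item A simplicial complex is \emph{vertex decomposable} if it is pure and either equals $\{\emptyset\}$ or has a vertex whose deletion and link are vertex decomposable. Such a complex is shellable, so its Stanley--Reisner ring is Cohen--Macaulay~\cite[Chapters 13 and 16]{MS}.
\end{itemize}

\subsection{Gr\"obner Bases}\label{gbsec}

Let
\begin{equation}\label{ore}
R=\K[x_1][x_2;\sigma_2,\delta_2]\cdots[x_N;\sigma_N,\delta_N]
\end{equation}
be an iterated Ore extension in which $\sigma_k(x_j)=\lambda_{kj}x_j$, with $\lambda_{kj}\in\K^*$, for $j<k$. It is a noetherian domain with a basis of monomials $x^a=x_1^{a_1}\cdots x_N^{a_N}$. Let $R_k$ be the subalgebra generated by $x_1,\dots,x_k$. For $F\subseteq[N]$, write $x_F$ for the squarefree monomial with support $F$.

Order the monomials lexicographically, with $x_N\succ\dots\succ x_1$. Exponents of leading monomials add under multiplication. The leading monomials of the nonzero elements of an ideal $I$ therefore span a monomial ideal $\ini(I)$ in the commutative polynomial ring on the same variables. The monomials outside $\ini(I)$ are called \emph{standard}, and they form a basis of $R/I$. A finite subset of $I$ is a \emph{Gr\"obner basis} if its leading monomials generate $\ini(I)$. It then generates $I$ both as a left ideal and as a right ideal. See~\cite{BGV} for these facts.

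If $\ini(I)$ is generated by squarefree monomials, we call it \emph{squarefree} and define the \emph{initial complex}
\[
\Delta(I)=\{F\subseteq[N]\mid x_F\notin\ini(I)\}.
\]
We say that $R/I$ is \emph{Cohen--Macaulay} if $\Ext^i_R(R/I,R)=0$ for $i\ne N-\GK R/I$, for both left and right modules.

\begin{lem}\label{gblem}
Let $I$ and $J$ be ideals of $R$.
\begin{enumerate}
\item If $\ini(I)$ is squarefree, then $I$ is semiprime.
\item If $\ini(I\cap J)$ is squarefree, then $\ini(I\cap J)=\ini(I)\cap\ini(J)$ and $\ini(I+J)=\ini(I)+\ini(J)$.
\item If $I\neq R$ and $\ini(I)$ is squarefree, then $\GK R/I$ is the largest size of a face of $\Delta(I)$. If moreover $\Delta(I)$ is vertex decomposable, then $R/I$ is Cohen--Macaulay.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Part 1:} A nonzero coset has a representative $f$ with standard leading monomial. The leading monomial of each power of $f$ is again standard, so $R/I$ has no nonzero nilpotent elements.

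\emph{Part 2:} If $x^a\in\ini(I)\cap\ini(J)$, then $x^{2a}\in\ini(IJ)\subseteq\ini(I\cap J)$, and so $x^a\in\ini(I\cap J)$. Now write a nonzero $f\in I+J$ as $g+g'$, with $g\in I$, $g'\in J$ and the largest monomial occurring in $g$ or $g'$ as small as possible. If that monomial cancelled, it would be the leading monomial of an element of $I\cap J$. Moving a multiple of this element from $g$ to $g'$ would contradict minimality. So the leading monomial of $f$ is that of $g$ or of $g'$.

\emph{Part 3:} Fix a Gr\"obner basis $G$ of $I$. Give the $x_k$ positive integer degrees growing so quickly that degree induces $\prec$ on the finitely many monomials that occur in $G$ or in the products $x_kx_j$. For the resulting filtration, $S=\gr R$ is the quantum affine space with relations $x_kx_j=\lambda_{kj}x_jx_k$. Division by $G$ never raises degree, so $\gr(R/I)$ is the factor of $S$ by the monomials in $\ini(I)$. This gives the dimension.

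The algebra $S$ is a twist of the polynomial ring by a $2$-cocycle on $\mathbb{Z}^N$. Twisting is an equivalence of categories of $\mathbb{Z}^N$-graded modules. It preserves free modules and carries the Stanley--Reisner ring of $\Delta(I)$ to $\gr(R/I)$. If $\Delta(I)$ is vertex decomposable, it follows that $\Ext^i_S(\gr(R/I),S)=0$ for $i\ne N-\GK R/I$. Finally, $\Ext^i_R(R/I,R)$ has a good filtration whose associated graded module is a subquotient of $\Ext^i_S(\gr(R/I),S)$ \cite{Bj}.
\end{proof}

\subsection{$\HH$-Primes}

\begin{defn}\label{qna}
The algebra~\eqref{ore} is a \emph{quantum nilpotent algebra} if a torus $\HH=(\K^*)^p$ acts rationally on it by algebra automorphisms and, for each $k\in[N]$:
\begin{enumerate}
\item $x_k$ is an $\HH$-eigenvector;
\item $\delta_k$ is locally nilpotent;
\item some $h_k\in\HH$ acts on $R_{k-1}$ as $\sigma_k$ and multiplies $x_k$ by a non-root of unity.
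\end{enumerate}
\end{defn}

Every $\HH$-stable subspace of $R$ is spanned by eigenvectors.

\begin{thm}[Goodearl--Letzter~\cite{GLet}; see {\cite[II.2.9 and II.5.12]{BG}}]
A quantum nilpotent algebra has finitely many $\HH$-primes, and they are completely prime. Every prime minimal over an $\HH$-stable ideal is an $\HH$-prime. \qed
\end{thm}

The $\HH$-stable semiprime ideals are therefore the intersections of $\HH$-primes. We call them \emph{$\HH$-semiprime}, and include $R$ as the empty intersection.

\subsection{Deleting Derivations}\label{ddsec}

Write $R=A[x;\sigma,\delta]$, where $A=R_{N-1}$ and $x=x_N$. For an ideal $I$ of $R$ and $n\ge0$, put
\[
I_{[n]}=\{a\in A\mid ax^n+f\in I\text{ for some $f$ of degree less than $n$ in $x$}\}.
\]
These are ideals of $A$, with $I\cap A=I_{[0]}\subseteq I_{[1]}\subseteq\cdots$. Their union is denoted $I_{[\infty]}$. For $a\in A$ we have $\delta(a)=xa-\sigma(a)x$, so $I_{[0]}$ is $\delta$-stable whenever it is $\sigma$-stable. By the definition of $\prec$,
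\begin{equation}\label{recursion}
\ini(I)=\bigoplus_{n\ge0}\ini(I_{[n]})\,x^n.
\end{equation}

Now let $R$ be a quantum nilpotent algebra. Put $h=h_N$ and $h(x)=\lambda x$. Applying $h$ to the relation $xa=\sigma(a)x+\delta(a)$ gives $\sigma\delta=\lambda\delta\sigma$.

\begin{thm}[Cauchon~{\cite[Section 2]{Cau1}}]
The powers of $x$ form an Ore set in $R$, and
\[
\theta(a)=\sum_{n\ge0}\frac{\delta^n\sigma^{-n}(a)}{(1-\lambda)\cdots(1-\lambda^n)}\,x^{-n}
\]
defines an $\HH$-equivariant algebra embedding $\theta\colon A\to R[x^{-1}]$. Moreover, $x\theta(a)=\theta(\sigma(a))x$ and $R[x^{-1}]=\bigoplus_{n\in\mathbb{Z}}\theta(A)x^n$. \qed
\end{thm}

For an $\HH$-prime $Q$ of $A$, the rule $\theta(a)x^n\mapsto(a+Q)y^n$ restricts to a homomorphism
\[
\psi_Q\colon R\to(A/Q)[y^{\pm1};\sigma].
\]
It sends $x$ to $y$, and $a\in A$ to $a+Q$ plus terms of negative degree. The next lemma is known (see~\cite[Section 2.3]{LY}).

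\begin{lem}\label{bij}
The map $Q\mapsto\ker\psi_Q$ is a bijection from the $\HH$-primes of $A$ to the $\HH$-primes of $R$ not containing $x$. Its inverse is $P\mapsto P_{[\infty]}$.
\end{lem}

\begin{proof}
The ideal $\ker\psi_Q$ is $\HH$-stable and completely prime. Its leading coefficients lie in $Q$, and it contains $\theta(a)x^n$ for $a\in Q$ and large $n$. So $(\ker\psi_Q)_{[\infty]}=Q$.

Conversely, let $P$ be an $\HH$-prime with $x\notin P$. The ideal $P[x^{-1}]$ is stable under $f\mapsto h^{-1}(xfx^{-1})$, which acts on $\theta(A)x^n$ as $\lambda^{-n}$. These scalars are distinct, so $P[x^{-1}]=\bigoplus_n\theta(Q)x^n$ for an $\HH$-stable ideal $Q$ of $A$. Then $A/Q$ embeds in the domain $(R/P)[x^{-1}]$, and $P=\ker\psi_Q$.
\end{proof}

\section{Leading Coefficients}\label{coeffsec}

By~\eqref{recursion}, squarefreeness of $\ini(I)$ requires that $I_{[1]}=I_{[\infty]}$. We prove this first for $\HH$-primes and then for their intersections.

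\subsection{Maximal Orders}

The first lemma makes no use of a torus, so it will be available at roots of unity as well.

\begin{lem}\label{maxord}
Let $R=A[x;\sigma,\delta]$ be as in~\eqref{ore}, and let $Q=\sigma(Q)$ be a completely prime ideal of $A$. Let $\psi\colon R\to(A/Q)[y^{\pm1};\sigma]$ be a homomorphism sending $x$ to $y$, and each $a\in A$ to $a+Q$ plus terms of negative degree. Put $P=\ker\psi$. If $P_{[1]}=Q$, and both $A/P_{[0]}$ and $A/Q$ are maximal orders, then $R/P$ is a maximal order.
\end{lem}

\begin{proof}
Put $C=R/P$ and $\bar A=A/P_{[0]}\subseteq C$. Using $\psi$, embed $\Fract C$ in the division ring of skew Laurent series in $y^{-1}$ over $\Fract(A/Q)$. Degrees and leading coefficients refer to this embedding.

Represent a nonzero $c\in C$ by a polynomial in $x$ of least possible degree $n$. If $n\ge1$, its top coefficient lies outside $P_{[1]}=Q$, and so $\deg c=n$. Hence
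\begin{equation}\label{lowdeg}
\text{every element of $C$ of degree at most $0$ lies in $\bar A$.}
\end{equation}

Let $J$ be a nonzero ideal of $C$, and let $0\ne f\in\Fract C$ satisfy $fJ\subseteq J$ or $Jf\subseteq J$. Let $L_n$ be the set of coefficients of $y^n$ in the elements of $J$ of degree at most $n$. It is an ideal of $A/Q$. Multiplying by $x$ on either side shows that $L_n+\sigma(L_n)\subseteq L_{n+1}$. As $A$ is noetherian, $L_n$ is a fixed nonzero ideal $L$ for all large $n$, and $\sigma(L)=L$.

Let $f$ have degree $e$ and leading coefficient $u$. Then either $uL=u\sigma^e(L)\subseteq L$, or $L\sigma^n(u)\subseteq L$ for large $n$. In both cases $u\in A/Q$. If $e\ge0$, choose $a\in A$ lifting $u$ and subtract the image of $ax^e$ from $f$. This lowers the degree and preserves the hypothesis on $f$. So it suffices to prove that $f\in C$ when $\deg f<0$.

If $P_{[0]}=Q$, then by~\eqref{lowdeg} all nonzero elements of $C$ have nonnegative degree. Multiplying an element of $J$ of least degree by $f$ gives a contradiction.

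If $P_{[0]}\ne Q$, then $P$ contains some $ax+b$ with $a\notin P_{[0]}$. Hence $\Fract C=\Fract\bar A$, and $J\cap\bar A$ is a nonzero ideal of $\bar A$. Its elements have degree at most $0$. By~\eqref{lowdeg}, multiplication by $f$ on the appropriate side maps $J\cap\bar A$ into itself. Thus $f\in\bar A$.
\end{proof}

\subsection{Prime Ideals}

For the rest of Section~\ref{coeffsec}, $R=A[x;\sigma,\delta]$ is a quantum nilpotent algebra, with the notation of Section~\ref{ddsec}.

The first half of the next proof is a standard argument on inner skew derivations (cf.~\cite{GLet}). The second half adapts the classical fact that, for a normal commutative domain $D$ and $d\in\Fract D$, the kernel of $D[x]\to D[d]$ is generated by linear polynomials.

\begin{lem}\label{linear}
Let $P$ be an $\HH$-prime of $R$ such that $A/P_{[0]}$ is a maximal order. Then $P_{[1]}=P_{[\infty]}$.
\end{lem}

\begin{proof}
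We may assume that $P_{[0]}\ne P_{[\infty]}$. Put $\bar A=A/P_{[0]}$ and $E=\Fract\bar A$, and let $d$ be the image of $x$ in $R/P$. We first show that $d\in E$.

The kernel $\mathfrak p$ of the natural map $E[x;\sigma,\delta]\to\Fract(R/P)$ is nonzero, completely prime and $h$-stable. Let $f=x^n+cx^{n-1}+\cdots$ be its monic element of least degree, so $n\geq1$. By minimality, $h(f)=\lambda^nf$ and $fe=\sigma^n(e)f$ for all $e\in E$. Comparing coefficients of $x^{n-1}$ gives
\[
\sigma(c)=\lambda c,\qquad \nu\,\delta(e)=\sigma(e)c-ce\quad(e\in E),
\]
where $\nu=1+\lambda+\dots+\lambda^{n-1}\ne0$. So $z=x+\nu^{-1}c$ satisfies $h(z)=\lambda z$ and $ze=\sigma(e)z$ for $e\in E$.

Write $f=z^n+\sum_{i<n}c_iz^i$ with $c_i\in E$. Then $\sigma(c_i)=\lambda^{n-i}c_i$, and
\[
zf-fz=gz,\qquad\text{where } g=\sum_{i<n}(\lambda^{n-i}-1)c_iz^i.
\]
Hence $z\in\mathfrak p$ or $g\in\mathfrak p$. In the second case $g=0$ by minimality, so $f=z^n$ and again $z\in\mathfrak p$. Therefore $d=-\nu^{-1}c\in E$.

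Now choose $\ell\ge1$ with $P_{[\ell]}=P_{[\infty]}$, and consider the $\bar A$-bimodule
\[
M=\sum_{i<\ell}\bar Ad^i=\sum_{i<\ell}d^i\bar A\subseteq E.
\]
Let $a\in P_{[\infty]}$ have image $\bar a\in\bar A$. Then $\bar ad^\ell\in M$, and so $(\bar ad)M\subseteq M$. The set $L=\{s\in\bar A\mid Ms\subseteq\bar A\}$ is an ideal. It is nonzero because it contains a common right denominator of $1,d,\dots,d^{\ell-1}$. So $ML$ is a nonzero ideal of $\bar A$ with $(\bar ad)ML\subseteq ML$. Since $\bar A$ is a maximal order, $\bar ad\in\bar A$. This says that $a\in P_{[1]}$.
\end{proof}

\begin{prop}\label{step}
Suppose that every factor of $A$ by an $\HH$-prime is a maximal order, and let $P$ be an $\HH$-prime of $R$. Then $R/P$ is a maximal order, $P_{[0]}$ is an $\HH$-prime of $A$, and $P_{[1]}=P_{[\infty]}$. Moreover, one of the following holds:
\begin{itemize}
\item[(a)] $x\in P$ and $P_{[1]}=A$;
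\item[(b)] $P_{[1]}=P_{[0]}$;
\item[(c)] $P_{[1]}$ is an $\HH$-prime and $\GK A/P_{[0]}=\GK A/P_{[1]}+1$.
\end{itemize}
\end{prop}

\begin{proof}
The ideal $P_{[0]}=P\cap A$ is $\HH$-stable and completely prime, so Lemma~\ref{linear} applies. If $x\in P$, then $R/P\cong A/P_{[0]}$ and (a) holds.

Otherwise $Q=P_{[1]}$ is an $\HH$-prime and $P=\ker\psi_Q$, by Lemma~\ref{bij}. Lemma~\ref{maxord} shows that $R/P$ is a maximal order. The domain $A/P_{[0]}$ embeds in $(A/Q)[y^{\pm1};\sigma]$. Since $\sigma$ rescales the generators of $A$, this gives $\GK A/P_{[0]}\le\GK A/Q+1$. The reverse inequality holds when $P_{[0]}\subsetneq Q$.
\end{proof}

\subsection{Intersections}

\begin{lem}\label{glue}
Suppose that sums of $\HH$-semiprime ideals of $A$ are semiprime. If $I$ and $J$ are $\HH$-semiprime ideals of $R$, then $(I\cap J)_{[1]}=I_{[1]}\cap J_{[1]}$.
\end{lem}

\begin{proof}
Only the inclusion $\supseteq$ needs proof. Let $a$ be an $\HH$-eigenvector in $I_{[1]}\cap J_{[1]}$, say with $\sigma(a)=\mu a$. Choose $b,b'\in A$ with
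\[
ax+b\in I,\qquad ax+b'\in J.
\]
After passing to homogeneous components, we may assume that $\sigma$ multiplies $b$, $b'$ and $e=b-b'$ by $\lambda\mu$.

Put $W=I_{[0]}+J_{[0]}$. It suffices to show that $e\in W$. Indeed, if $e=c+c'$ with $c\in I_{[0]}$ and $c'\in J_{[0]}$, then $ax+b-c=ax+b'+c'$ lies in $I\cap J$.

The ideal $W$ is $\delta$-stable, and by hypothesis it is $\HH$-semiprime. So it is enough to show that $e$ lies in each prime $T$ minimal over $W$. Such a $T$ is an $\HH$-prime, hence completely prime. It is also $\delta$-stable. To see this, choose $s\notin T$ lying in all the other minimal primes over $W$. For $t\in T$ we have $ts\in W$, so $\sigma(t)\delta(s)+\delta(t)s\in T$, and therefore $\delta(t)\in T$.

\emph{Case 1: $a\in T$.} The ideal $I$ contains
\[
x(ax+b)-\mu(ax+b)x=a_1x+\delta(b),\qquad\text{where } a_1=\delta(a)+(\lambda-1)\mu b.
\]
As $\sigma(a_1)=\lambda\mu a_1$, we have, modulo $I$,
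\[
ba_1\equiv-axa_1=-a\bigl(\lambda\mu a_1x+\delta(a_1)\bigr)\equiv a\bigl(\lambda\mu\delta(b)-\delta(a_1)\bigr).
\]
Both ends lie in $A$, so they are congruent modulo $I_{[0]}\subseteq T$. Thus $ba_1\in T$. Since $\delta(a)\in T$ and $\lambda\ne1$, we get $b^2\in T$, and so $b\in T$. In the same way $b'\in T$. Hence $e\in T$.

\emph{Case 2: $a\notin T$.} For any $c\in A$ we have, modulo $I$,
\begin{align*}
bca\equiv-axca&=-a\sigma(c)\bigl(\mu ax+\delta(a)\bigr)-a\delta(c)a\\
&\equiv\mu a\sigma(c)b-a\sigma(c)\delta(a)-a\delta(c)a.
\end{align*}
Again the two ends are congruent modulo $I_{[0]}$. The same congruence holds for $b'$ modulo $J_{[0]}$. Subtracting,
\[
eca\equiv\mu a\sigma(c)e\pmod W.
\]
With $c=1$ this reads $ea\equiv\mu ae$, whence $e^2a\equiv\mu^2ae^2$. With $c=e$ it reads $e^2a\equiv\lambda\mu^2ae^2$. So $(\lambda-1)\mu^2ae^2\in T$, and therefore $e\in T$.
\end{proof}

\section{Generators of $\HH$-Semiprime Ideals}

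\subsection{The Main Theorem}

\begin{thm}\label{main}
Let $R$ be a quantum nilpotent algebra on $N$ generators.
\begin{enumerate}
\item Every $\HH$-semiprime ideal has a squarefree initial ideal.
\item If $I$ and $J$ are $\HH$-semiprime, then so is $I+J$, and
\[
\ini(I+J)=\ini(I)+\ini(J),\qquad \ini(I\cap J)=\ini(I)\cap\ini(J).
\]
\item If $P$ is an $\HH$-prime, then $\Delta(P)$ is vertex decomposable and $R/P$ is a Cohen--Macaulay maximal order.
\item For $F\subseteq[N]$, let $J_F$ be the intersection of the $\HH$-primes $P$ with $x_F\in\ini(P)$. There is a unique $m_F\in J_F$ with leading term $x_F$ whose other monomials are standard for $J_F$. For every $\HH$-semiprime ideal $I$, the elements $m_F$ that lie in $I$ form a Gr\"obner basis of $I$.
\end{enumerate}
\end{thm}

\begin{proof}
We prove Parts 1--3 together by induction on $N$. They are trivial for $N=0$. Write $R=A[x;\sigma,\delta]$ and assume that they hold for $A$. Then Proposition~\ref{step} and Lemma~\ref{glue} both apply.

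\emph{Part 1:} Let $I=P_1\cap\dots\cap P_\ell$, where the $P_i$ are $\HH$-primes. Repeated use of Lemma~\ref{glue} gives $I_{[1]}=\bigcap_i(P_i)_{[1]}$. Hence
\[
I_{[\infty]}\subseteq\bigcap_i(P_i)_{[\infty]}=\bigcap_i(P_i)_{[1]}=I_{[1]}.
\]
So~\eqref{recursion} becomes the following equality of monomial ideals:
\begin{equation}\label{gvd}
\ini(I)=\bigl\langle\,\ini(I_{[0]}),\ \ini(I_{[1]})\,x\,\bigr\rangle.
\end{equation}
By Proposition~\ref{step}, $I_{[0]}$ and $I_{[1]}$ are $\HH$-semiprime. Their initial ideals are squarefree by induction, and hence so is $\ini(I)$.

\emph{Part 2:} The two formulas follow from Part 1 for $I\cap J$ and Lemma~\ref{gblem}(2). In particular $\ini(I+J)$ is squarefree, so $I+J$ is semiprime by Lemma~\ref{gblem}(1).

\emph{Part 3:} By Proposition~\ref{step}, $R/P$ is a maximal order. By~\eqref{gvd}, the deletion of $N$ from $\Delta(P)$ is $\Delta(P_{[0]})$, and its link is $\Delta(P_{[1]})$. In case (a) of Proposition~\ref{step}, $\Delta(P)=\Delta(P_{[0]})$. In case (b), $\Delta(P)$ is the cone over $\Delta(P_{[0]})$. In case (c), the deletion and link are vertex decomposable, and by Lemma~\ref{gblem}(3) the facets of the link have one element fewer than those of the deletion. So in every case $\Delta(P)$ is pure and vertex decomposable. Lemma~\ref{gblem}(3) now shows that $R/P$ is Cohen--Macaulay.

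\emph{Part 4:} Part 2 gives $x_F\in\ini(J_F)$. The standard monomials form a basis of $R/J_F$, so there is a unique combination $f$ of them with $m_F=x_F-f\in J_F$. The leading monomial of $m_F$ is not standard, so it is $x_F$.

Let $I=\bigcap_iP_i$ be $\HH$-semiprime. If $x_F\in\ini(I)$, then $x_F\in\ini(P_i)$ for every $i$, so $m_F\in J_F\subseteq I$. By Part 1, these $x_F$ generate $\ini(I)$.
\end{proof}

\subsection{Quantum Matrices for Arbitrary $q$}\label{matsec}

In this section $\K$ is any field and $q\in\K^*$ is arbitrary. The algebra $\OO$ has generators $x_{ij}$, for $(i,j)\in[m]\times[n]$, and relations
\[
ab=qba,\quad cd=qdc,\quad ac=qca,\quad bd=qdb,\quad bc=cb,\quad ad-da=(q-q^{-1})bc
\]
for every submatrix $\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$ of $[x_{ij}]$. Order the coordinates lexicographically. Adjoining the generators in this order gives a presentation~\eqref{ore}. If $q$ is not a root of unity, it is a quantum nilpotent algebra, with $\HH=(\K^*)^{m+n}$ rescaling rows and columns.

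For $I=\{i_1<\dots<i_\ell\}$ and $J=\{j_1<\dots<j_\ell\}$, the \emph{minor}
\[
[I|J]=\sum_{w\in S_\ell}(-q)^{\operatorname{inv}(w)}x_{i_1j_{w(1)}}\cdots x_{i_\ell j_{w(\ell)}}
\]
has as its leading monomial the \emph{diagonal} $x_{i_1j_1}\cdots x_{i_\ell j_\ell}$. It lies in $R_k$ exactly when $(i_\ell,j_\ell)$ is among the first $k$ coordinates.

We recall the path model of~\cite{Cas}. A \emph{Cauchon diagram} is a set $B$ of squares of the $m\times n$ grid such that, for each square of $B$, all squares to its left or all squares above it lie in $B$. The graph of $B$ has a vertex in each square outside $B$, a row vertex to the right of each row, and a column vertex below each column. Consecutive vertices of a row are joined by an edge directed to the left, and consecutive vertices of a column by an edge directed downwards. This graph is planar.

Let $\mathcal T$ be the quantum torus on generators $t_{ij}$, where $t_{ij}t_{i'j'}=qt_{i'j'}t_{ij}$ if $(i,j)<(i',j')$ share a row or a column, and other pairs commute. A path from a row vertex to a column vertex that turns successively at the squares $v_1,v_2,v_3,\dots$ has \emph{weight} $t_{v_1}t_{v_2}^{-1}t_{v_3}\cdots$. The path is \emph{$k$-admissible} if all its turns from vertical to horizontal occur among the first $k$ coordinates. A \emph{$k$-system} from $I$ to $J$ is a family of vertex-disjoint $k$-admissible paths from $i_a$ to $j_a$, for $a\in[\ell]$. Its weight is the product of their weights, in order.

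We use the following results from~\cite[Sections 3.2 and 4.1]{Cas}. Here and below, $(r,s)$ denotes the $k$th coordinate.
\begin{itemize}
\item[(P1)] Sending $x_{ij}$ to the sum of the weights of the $k$-admissible paths from $i$ to $j$ defines a homomorphism $\pi_B^k\colon R_k\to\mathcal T$. If $(r,s)\in B$, then $\pi_B^k$ extends $\pi_B^{k-1}$ and kills $x_{rs}$. Otherwise $\pi_B^k(x_{rs})=t_{rs}$ and, writing $y_{ij}=\pi_B^{k-1}(x_{ij})$ for $(i,j)<(r,s)$,
\[
\pi_B^k(x_{ij})=\begin{cases}y_{ij}+y_{is}t_{rs}^{-1}y_{rj}&\text{if $i<r$ and $j<s$,}\\ y_{ij}&\text{otherwise.}\end{cases}
\]
\item[(P2)] If $[I|J]\in R_k$, then $\pi_B^k([I|J])$ is the sum of the weights of the $k$-systems from $I$ to $J$. These weights are powers of $q$ times pairwise distinct Laurent monomials.
\end{itemize}
In~\cite{Cas} these are proved for non-roots of unity. They hold for all $q$, because we may apply them over $\K(v)$ with parameter $v$, where all coefficients lie in $\K[v^{\pm1}]$, and then set $v=q$.

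Put $P_B^k=\ker\pi_B^k$ and $P_B=P_B^{mn}$. These ideals are completely prime. By (P2), a minor of $R_k$ lies in $P_B^k$ if and only if it has no $k$-system, a condition independent of $\K$ and $q$.

Suppose that $(r,s)\notin B$, and put $Q=P_B^{k-1}$. The image of $\pi_B^{k-1}$ involves only the $t_{ij}$ with $(i,j)<(r,s)$. Together with $y^{\pm1}=t_{rs}^{\pm1}$ it generates a copy of $(R_{k-1}/Q)[y^{\pm1};\sigma]$. So by (P1), $\pi_B^k$ has the form of the map $\psi$ in Lemma~\ref{maxord}.

When $q$ is not a root of unity, $\theta(x_{ij})=x_{ij}-x_{is}x_{rs}^{-1}x_{rj}$ for $i<r$ and $j<s$, and $\theta$ fixes the other generators. Thus $\pi_B^k=\psi_Q$. In this case the $P_B$ are precisely the $\HH$-primes of $\OO$, by~\cite{Cau2} and~\cite[Section 3.3]{Cas}. Lemma~\ref{bij} and downward induction then show that, for each $k$, the $P_B^k$ are precisely the $\HH$-primes of $R_k$.

\begin{thm}\label{matthm}
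Let $\K$ be any field, let $q\in\K^*$, and let $B$ be a Cauchon diagram.
\begin{enumerate}
\item The minors $[I|J]$ with no vertex-disjoint path system from $I$ to $J$ in the graph of $B$ form a Gr\"obner basis of the completely prime ideal $P_B$. This holds for $\prec$, and for every other monomial order in which $x_{ij}x_{i'j'}$ exceeds $x_{ij'}x_{i'j}$ whenever $i<i'$ and $j<j'$.
\item $\OO/P_B$ is a Cohen--Macaulay maximal order.
\item Every ideal obtained from the ideals $P_B$ by sums and intersections is semiprime and has a squarefree initial ideal. On these ideals, $\ini$ commutes with sums and intersections.
\end{enumerate}
\end{thm}

\begin{proof}
Both claims below are proved by induction on $k$, for all $B$ at once, and both are trivial for $k=0$. In the inductive steps we write $A=R_{k-1}$, $x=x_{rs}$, $P=P_B^k$ and $Q=P_B^{k-1}$.

\begin{claim}\label{c1}
If $q$ is not a root of unity, then the minors in $P_B^k$ form a Gr\"obner basis of $P_B^k$.
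\end{claim}

\noindent\emph{Proof of Claim~\ref{c1}:} We examine the minimal generators of $\ini(P)$ using~\eqref{gvd}. Those not involving $x$ belong to $\ini(P_{[0]})$, and by induction they are diagonals of minors in $P_{[0]}$. If $(r,s)\in B$, the only other one is $x=[r|s]$.

Suppose that $(r,s)\notin B$, so $P_{[1]}=Q$. Any remaining minimal generator is $x_Fx$, where $x_F$ is a minimal generator of $\ini(Q)$ outside $\ini(P_{[0]})$. By induction, $x_F$ is the diagonal of a minor $[I|J]\in Q$, and $[I|J]\notin P$. So there is a $k$-system $(\gamma_1,\dots,\gamma_\ell)$ from $I$ to $J$, but no $(k-1)$-system. Some $\gamma_c$ must turn from vertical to horizontal at $(r,s)$. In particular $i_c<r$ and $j_c<s$.

We show that $c=\ell$, by an envelope argument taken from Claim~1 in the proof of~\cite[Theorem 4.4.1]{Cas}. Suppose that $c<\ell$. By minimality of $x_F$, the minor $[i_1,\dots,i_c|j_1,\dots,j_c]$ is not in $Q$, so it has a $(k-1)$-system $(\gamma'_1,\dots,\gamma'_c)$. For $a\le c$, let $\eta_a$ be the northwest envelope of $\gamma_a$ and $\gamma_a'$. By planarity, $\eta_a$ lies strictly northwest of $\gamma_b$ and $\gamma'_b$ for $b>a$. So the paths
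\[
\eta_1,\dots,\eta_c,\gamma_{c+1},\dots,\gamma_\ell
\]
are disjoint. The $\gamma_b$ with $b\ne c$ avoid $(r,s)$, and so are $(k-1)$-admissible.

A path starting above row $r$ is $(k-1)$-admissible exactly when it has no horizontal edge leaving a square $\ge(r,s)$. Since $j_c<s$, the path $\gamma'_c$ therefore first meets row $r$ to the left of column $s$. So does $\eta_c$, which thus avoids $(r,s)$. Among the edges of $\gamma_a$ and $\gamma'_a$, for $a\le c$, the only horizontal one leaving a square $\ge(r,s)$ is the edge of $\gamma_c$ leaving $(r,s)$. Hence every $\eta_a$ is $(k-1)$-admissible. We have built a $(k-1)$-system from $I$ to $J$, a contradiction.

So $i_\ell<r$ and $j_\ell<s$, and $[I\cup r|J\cup s]$ is a minor of $R_k$ with diagonal $x_Fx$. In a $k$-system for this minor, the path from $r$ to $s$ would pass through $(r,s)$. The other paths would then form a $(k-1)$-system from $I$ to $J$. Hence the minor lies in $P$, and Claim~\ref{c1} is proved.

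\medskip
Now let $q$ be arbitrary. A tilde will mark the corresponding object over $\K(v)$ with parameter $v$. Theorem~\ref{main} and Claim~\ref{c1} apply to these objects.

\begin{claim}\label{c2}
We have $\ini(P_B^k)=\ini(\tilde P_B^k)$, and $R_k/P_B^k$ is a maximal order.
\end{claim}

\noindent\emph{Proof of Claim~\ref{c2}:} The ideals $P$ and $\tilde P$ contain the same minors, so $\ini(P)\supseteq\ini(\tilde P)$ by Claim~\ref{c1}. Once equality is known, these minors form a Gr\"obner basis of $P$. If $(r,s)\in B$, then $P=Q+R_kx$ and the claim follows by induction. So assume that $(r,s)\notin B$.

Taking leading coefficients in (P1) gives $P_{[\infty]}\subseteq Q$. On the other hand,
\[
\ini(P_{[1]})\supseteq\ini(\tilde P_{[1]})=\ini(\tilde Q)=\ini(Q).
\]
Hence $P_{[1]}=P_{[\infty]}=Q$.

Choose a Cauchon diagram $B'$ with $\tilde P_{[0]}=\tilde P_{B'}^{k-1}$, and put $Q'=P_{B'}^{k-1}$. By induction $Q'$ is generated by its minors, and these lie in $P$ because they lie in $\tilde P$. So we have a chain of completely prime ideals
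\[
Q'\subseteq P_{[0]}\subseteq Q.
\]
We show that $P_{[0]}=Q'$. If $\tilde Q'=\tilde Q$, then $Q'=Q$ and there is nothing to prove. Otherwise some minor lies in $\tilde Q$ but not in $\tilde Q'=\tilde P\cap\tilde A$. This minor lies in $Q$ but not in $P$, so $P_{[0]}\ne Q$. By Lemma~\ref{gblem}(3), the dimensions of $A/Q'$ and $A/Q$ depend only on the initial ideals. So Proposition~\ref{step}(c), applied to $\tilde P$, gives
\[
\GK A/Q'=\GK A/Q+1.
\]
Each strict inclusion in the chain lowers the dimension by at least one, so $P_{[0]}=Q'$.

Now~\eqref{recursion} gives $\ini(P)=\ini(\tilde P)$, and Lemma~\ref{maxord} shows that $R_k/P$ is a maximal order. This proves Claim~\ref{c2}.

\medskip
\emph{Parts 1 and 2:} Take $k=mn$. The two claims give Part 1 for $\prec$, together with the maximal order property. The complex $\Delta(P_B)=\Delta(\tilde P_B)$ is vertex decomposable, so the factor algebra is Cohen--Macaulay by Lemma~\ref{gblem}(3).

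For any other order as in Part 1, exponents of leading monomials still add, and each minor still has its diagonal as leading monomial. So the new standard monomials are among the old ones. Both sets are bases of $\OO/P_B$, and hence they coincide.

\emph{Part 3:} Let $\Lambda=\K[v^{\pm1}]$, and let $\mathcal O_\Lambda$ be the $\Lambda$-span of the monomials in the algebra over $\K(v)$. For an $\HH$-semiprime ideal $\tilde I=\bigcap_i\tilde P_{B_i}$, let $I$ be the image of $\tilde I\cap\mathcal O_\Lambda$ under $v\mapsto q$. In each degree, $\mathcal O_\Lambda/(\tilde I\cap\mathcal O_\Lambda)$ is finitely generated and torsion-free over $\Lambda$, and hence free. So $I$ and $\tilde I$ have the same Hilbert function. Also $I\subseteq\bigcap_iP_{B_i}$, and therefore
\[
\ini(I)\subseteq\ini\Bigl(\bigcap_iP_{B_i}\Bigr)\subseteq\bigcap_i\ini(\tilde P_{B_i})=\ini(\tilde I).
\]
Comparing Hilbert functions gives $I=\bigcap_iP_{B_i}$ and $\ini(I)=\ini(\tilde I)$. In particular, $\tilde I\mapsto I$ preserves intersections.

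For two such ideals, Lemma~\ref{gblem}(2) and Theorem~\ref{main}(2) give
\[
\ini(I+J)=\ini(I)+\ini(J)=\ini(\tilde I+\tilde J).
\]
The specialization of $\tilde I+\tilde J$ contains $I+J$ and has the same initial ideal, so it equals $I+J$. Thus $\tilde I\mapsto I$ preserves sums as well, and Part 3 follows from Theorem~\ref{main}.
\end{proof}

\subsection{Conclusions}\label{concl}

The matrix lexicographic order of~\cite{Cas} satisfies the condition in Theorem~\ref{matthm}(1). So Casteels' theorem for the $\HH$-primes of $\OO$ is the case of that statement in which $q$ is not a root of unity. The elements $m_F$ also generalize quantum minors in a literal sense.

\begin{cor}
Let $R=\OO$, with $q$ not a root of unity. If $x_F$ is the diagonal of $[I|J]$, then $m_F=[I|J]$.
\end{cor}

\begin{proof}
If $x_F\in\ini(P_B)$, then $x_F$ is divisible by the diagonal of a minor with no path system. Then $[I|J]$ has no path system either. So $[I|J]\in J_F$.

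The ideal $D$ generated by all minors of size $|F|$ is an $\HH$-prime~\cite{GLen}, and $J_F\subseteq D$. It contains no smaller minors, so the monomials of degree $|F|$ in $\ini(D)$ are diagonals. The other monomials of $[I|J]$ are therefore standard for $J_F$.
\end{proof}

Next, let $\mathfrak g$ be a simple Lie algebra, let $w=s_{i_1}\cdots s_{i_N}$ be a reduced expression in its Weyl group, and let $q$ be a non-root of unity. The quantum Schubert cell algebra $\mathcal U^-[w]$ is a quantum nilpotent algebra on Lusztig's root vectors $x_1,\dots,x_N$. Its $\HH$-primes are Yakimov's ideals $I_w(u)$, for $u\le w$ (see~\cite{GeY}). We obtain the quantum form of Knutson's degeneration~\cite{Kn2}.

\begin{cor}
The initial complex of $I_w(u)$ is the subword complex of~\cite{KM}. That is, $F$ is a face if and only if the letters $s_{i_k}$ with $k\notin F$ contain a reduced word for $u$ as a subword.
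\end{cor}

\begin{proof}
Put $s=s_{i_N}$, $w'=ws$ and $P=I_w(u)$. The contraction theorem of Lenagan and Yakimov~\cite{LY} gives $P_{[0]}=I_{w'}(\min(u,us))$. By~\cite[Theorem 1.1]{GeY}, the Cauchon diagram of $P$ is the leftmost reduced subword for $u$. Hence $x_N\in P$ if $u\not\le w'$, while $P_{[\infty]}=I_{w'}(u)$ if $u\le w'$.

In the subword complex, the deletion of $N$ is the subword complex for $w'$ and $\min(u,us)$. The link of $N$ is the subword complex for $w'$ and $u$, which has no faces if $u\not\le w'$. The result follows from~\eqref{gvd} by induction on $N$.
\end{proof}

In a general quantum nilpotent algebra, we describe $m_F$ only through the ideal $J_F$, and give no closed formula. Unlike minors, these elements need not be multilinear.

\begin{ex}
Let $q$ be a non-root of unity, let $p\ge1$, and let $R$ have the relations
\[
x_2x_1=qx_1x_2,\qquad x_3x_1=q^{-1}x_1x_3,\qquad x_3x_2=x_2x_3+x_1^p.
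\]
It is a quantum nilpotent algebra for $\HH=(\K^*)^2$, with
\[
m_{\{2,3\}}=x_2x_3+(1-q^{-p})^{-1}x_1^p.
\]
The $\HH$-primes are $0$, $\langle x_1\rangle$, $\langle m_{\{2,3\}}\rangle$, $\langle x_1,x_2\rangle$, $\langle x_1,x_3\rangle$ and $\langle x_1,x_2,x_3\rangle$. The sum of the second and third is not prime, but it is the intersection of the fourth and fifth.
\end{ex}

\section*{Appendix}

The notation used in the proofs is introduced in the following places.

\begin{description}
\item[$R_k$, $x_F$, $\prec$, $\ini(I)$, $\Delta(I)$, Cohen--Macaulay] Section~\ref{gbsec}.
\item[Quantum nilpotent algebra] Definition~\ref{qna}.
\item[$A$, $h$, $\lambda$, $\theta$, $\psi_Q$, coefficient ideals] Section~\ref{ddsec}.
\item[$J_F$, $m_F$] Theorem~\ref{main}.
\item[Diagonal, $k$-admissible, $k$-system, $\pi_B^k$, $P_B^k$] Section~\ref{matsec}.
\end{description}

\end{document}
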